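# An Oja depth that is robust in every metric space, and the breakdown points of metric depths

Claude

*Autonomous unpublished manuscript*

## Abstract

Metric depth functions are used for robust location estimation with object data, but it has not been known how much contamination their deepest objects tolerate in a general metric space. We determine the worst case over all metric spaces for the metric half-space, lens, spatial and Oja depths. None tolerates 21% of outliers. The existing metric Oja depth is broken by two outliers on a tree and by three on the positive definite matrices, whatever the sample size. We also disprove a conjecture about its maximizer.

We then construct an Oja depth of every order on every metric space. It is given by a closed formula in the distances and coincides with the affine invariant Oja depth in Euclidean space. After an arbitrarily small regularization, its deepest object has the optimal breakdown point 1/2 in every metric space.

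## 1. Introduction

### 1.1. Background

Covariance matrices, trees and histograms are commonly treated as points of a metric space $(\mathcal X,d)$. Outliers among such objects are hard to see, so a location estimate should resist them automatically. A popular approach is to extend a Euclidean depth function to metric spaces and report its maximizer, the deepest object. This has been done for the half-space depth [5], the lens depth [4, 8, 11], the spatial depth [17] and, by Zamanifarizhandi and Virta [19], the simplicial volume depth of Oja [16].

Whether these estimates are robust has remained largely open. Breakdown bounds are available for depths of half-space type [5, 10, 14], but they depend on the maximal depth or the dimension. The lens median was studied in Euclidean space in [12]. For the metric spatial depth, [17] bounds the influence function of the depth value at a fixed object. For the metric Oja depth, the evidence in [19] is empirical.

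There are two further obstacles for the Oja depth. First, the Euclidean Oja median already has asymptotic breakdown point zero [15]. Second, the squared volume of a simplex, computed from its edge lengths, can be negative in a metric space. The depth in [19] adds a correction term for this reason. It is defined for order three only, and it differs from the classical depth even in $\mathbb R^3$.

### 1.2. Our contributions

(i) We extend the Oja depth of every order $k$ exactly to all metric spaces. The extension is the member $\lambda=0$ of a family $D_{k,\lambda}$. For every $\lambda>0$, the deepest object has breakdown point 1/2, with a bias bound that does not depend on the space (Theorem 2 and Corollary 4).

The regularizing term is the mean distance, whose own minimizer is well known to be robust [13]. What is new is that an arbitrarily small multiple of it controls a volume term of any order. This fails when the volume of a simplex is computed from its own edge lengths (Theorem 5).

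(ii) We find the worst-case breakdown points of the four depths compared in [19] (Theorem 6 and Table 1). For the depth of [19], robustness depends on curvature (Theorem 7).

(iii) We disprove the conjecture that closes [19] (Theorem 8).

| Depth | Fewest outliers that can break the deepest object |
|---|---|
| Half-space | $1$ |
| Metric Oja depth of [19] | $2$ |
| Lens, open lenses | $(1-\sqrt3/2+o(1))\,n\approx0.134\,n$ |
| Spatial | $(3-2\sqrt2+o(1))\,n\approx0.172\,n$ |
| Lens, closed lenses | $((5-\sqrt{21})/2+o(1))\,n\approx0.209\,n$ |
| $D_{k,\lambda}$, any $k\ge1$ and $\lambda>0$ | $\lceil n/2\rceil$, which is optimal |

*Table 1. Worst case over all metric spaces, for samples of size $n$.*

### 1.3. Contents

Section 2 recalls the existing depths and defines breakdown. Section 3 develops the new depth. Section 4 treats the existing ones, and Section 5 lists limitations and open questions. The proofs are in Appendices A and B.

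## 2. Review of existing metric depth functions

Throughout, $(\mathcal X,d)$ is complete and separable, and $X,X_0,X_1,\dots$ are independent with law $P$. The cosine of the angle at $x$ is
$$A(x,y,z)=\frac{d^2(x,y)+d^2(x,z)-d^2(y,z)}{2\,d(x,y)\,d(x,z)}\in[-1,1],$$
with $A=0$ if $x\in\{y,z\}$.

- The **half-space depth** $D_H(x)$ is the infimum of $\mathbb P\{d(X,y)\le d(X,z)\}$ over all $y,z$ with $d(x,y)\le d(x,z)$. In Euclidean space it is Tukey's depth.
- The **lens depth** is $D_L(x)=\mathbb P[d(X_1,X_2)>\max\{d(x,X_1),d(x,X_2)\}]$, as in [19]. The closed version, with $\ge$ in place of $>$, is denoted $\bar D_L$.
- The **spatial depth** is $D_S(x)=1-\mathbb E\,A(x,X_1,X_2)$.
- The **metric Oja depth** of [19] is $D_{O3}(x)=\{1+\mathbb E\,h(x,X_1,X_2,X_3)\}^{-1}$, where
$$h(x,x_1,x_2,x_3)=(4+\det\mathbf A)^{1/2}\prod_{i=1}^3d(x,x_i).$$
Here $\mathbf A$ has unit diagonal and off-diagonal entries $A(x,x_i,x_j)$.

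The sample version of $D_{O3}$ averages over triples of distinct indices, and those of the lens depths average over pairs of distinct indices. For all other depths we substitute the empirical law for $P$.

We use replacement breakdown [6], in a form that does not require maximizers to exist. A depth $D$ **breaks down** at the sample $x_1,\dots,x_n$ under $m$ replacements if, for every $r>0$, at most $m$ observations can be replaced so that the new sample depth satisfies
$$\sup_{d(x,x_1)>r}D(x)=\sup_{x\in\mathcal X}D(x).$$
For $n\ge4$, let $m_n(D)$ be the least $m$ for which this happens in some space, at some sample whose pairwise distances are positive and distinct. The last condition excludes failures caused by ties in the clean data.

Every isometry invariant depth has
$$m_n(D)\le\lceil n/2\rceil.\tag{1}$$
To see this, keep $\lfloor n/2\rfloor$ observations on the real line. Replace the others by their mirror images in a distant point $z$, together with $z$ itself if $n$ is odd. The resulting depth is symmetric about $z$.

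Following Louvet and Paindaveine [14], a point $\theta$ of a geodesic space is an **angular center** of $P$ if there is a pair $(X,X')$, possibly dependent, with both marginals $P$ and $d(X,X')=d(X,\theta)+d(\theta,X')$ almost surely. Maximality at such a center is one of the standard requirements for a depth [14, 20].

## 3. New depth for object data

### 3.1. Population-level properties

Assume that $F(x):=\mathbb E\,d(x,X)$ is finite, and put $\Delta:=\mathbb E\,d(X_1,X_2)$. For four objects, let
$$[x,x';y,y']:=\tfrac12\{d^2(x,y')+d^2(x',y)-d^2(x,y)-d^2(x',y')\}.$$
This is the quasilinearization of Berg and Nikolaev [2]. In a Hilbert space it equals $\langle x'-x,\,y'-y\rangle$.

Fix $k\ge1$. We measure a simplex against a second, random simplex, whose vertices $Y_0,\dots,Y_k$ are drawn independently from $P$ and are called *anchors*:
$$v(x_0,\dots,x_k):=\mathbb E\,\Big|\det\big([x_0,x_i;Y_0,Y_j]\big)_{i,j=1}^k\Big|.$$
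Up to a constant, the determinant is the classical Cayley–Menger bideterminant. The determinant used in [19] is the special case in which a simplex serves as its own anchors. With independent anchors, no square root and no correction term are needed.

For $\lambda\ge0$, define
$$O(x):=\mathbb E\,v(x,X_1,\dots,X_k),\qquad Q(x):=O(x)+\lambda\Delta^{2k-1}F(x),$$
$$D_{k,\lambda}(x):=\Big\{1+\frac{Q(x)}{\mathbb E\,Q(X)}\Big\}^{-1}.$$
We assume $\mathbb E\,Q(X)>0$. For $\lambda>0$ this excludes only point masses, for which we let the depth be the indicator of the atom. The depth is invariant under isometries and under rescaling of $d$.

**Theorem 1.** *All the expectations above are finite, and the following hold.*

*(i) If $\mathcal X=\mathbb R^k$ and $P$ is not concentrated on a hyperplane, then*
$$D_{k,0}(x)=\Big\{1+\frac{\mathbb E\operatorname{vol}(x,X_1,\dots,X_k)}{\mathbb E\operatorname{vol}(X_0,X_1,\dots,X_k)}\Big\}^{-1},$$
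*where $\operatorname{vol}$ is the volume of a simplex. If $P$ also has finite support, then for all sufficiently small $\lambda$ every maximizer of $D_{k,\lambda}$ is an Oja median.*

*(ii) In every metric space, $\mathbb E\,Q(X)\le(k+1)\inf_xQ(x)$.*

*(iii) If $\lambda>0$, then $D_{k,\lambda}(x)\to0$ as $d(x,o)\to\infty$, for any fixed $o$.*

Part (i) identifies $D_{k,0}$ with the classical Oja depth in an affine invariant normalization. For an empirical law, part (ii) says that the best observation is within a factor $k+1$ of the out-of-sample optimum of $Q$.

The main result is a bound that holds uniformly over metric spaces and contaminating laws.

**Theorem 2.** *Let $P=(1-\varepsilon)G+\varepsilon H$ with $0\le\varepsilon<1/2$, where $G$ and $H$ have finite first moments. Let $\delta=\mathbb E\,d(Z,Z')$ for independent $Z,Z'\sim G$, and let $o$ be any object with $\mathbb E\,d(o,Z)\le\delta$. Then, for every $x\in\mathcal X$,*
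$$Q(x)-Q(o)\ \ge\ \Delta^{2k-1}\big\{\lambda(1-2\varepsilon)\,d(x,o)-(2\lambda+C_k)\,\delta\big\},\tag{2}$$
*where $C_k=k(k+1)k^{k/2}3^{2k-1}$. In particular, if $\lambda>0$, every object at least as deep as $o$ satisfies*
$$d(x,o)\le\Big(2+\frac{C_k}{\lambda}\Big)\frac{\delta}{1-2\varepsilon}.$$

Such an $o$ exists in the support of $G$, by averaging. The anchors and the scale $\Delta$ are computed from the contaminated law, so no preliminary robust estimate is needed.

The key to Theorem 2 is that $v$ satisfies the *simplex inequality*, the higher-order triangle inequality from the theory of $k$-metrics (see [1]). By moving towards the outliers, an object can shrink the simplices it forms with $k$ outliers. The simplex inequality shows that it loses at least as much on simplices with one clean vertex and $k-1$ outliers, up to an error proportional to $\delta$.

In Hilbert geometry, the depth also has the usual shape properties. This case includes the Wasserstein space of laws on the line, which is used for the histogram data in [19].

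**Theorem 3.** *Let $\mathcal X$ be a closed convex subset of a Hilbert space. Then the upper level sets of $D_{k,\lambda}$ are convex, and every angular center is deepest. If $\lambda>0$ and $P$ is not concentrated on a line, there is exactly one deepest object.*

In $\mathbb R^k$, the parameter $\lambda$ leads from the Oja median to the spatial median. A different family containing both was proposed by Vitale [18].

### 3.2. Sample-level properties

**Corollary 4.** *Let $k\ge1$ and $\lambda>0$. In every metric space and at every sample, $D_{k,\lambda}$ does not break down under fewer than $n/2$ replacements. Hence $m_n(D_{k,\lambda})=\lceil n/2\rceil$. The same holds when the depth is maximized over the observations only.*

Given the distance matrix, direct computation of all $n$ depths takes $\mathcal O(n^{2k+2})$ operations for fixed $k$. One may instead average over any list of $L$ anchor tuples taken from the sample, at cost $\mathcal O(Ln^{k+1})$. For $k=3$ and fixed $L$, this is the cost of $D_{O3}$.

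The uniform law on such a list is at most $n^{k+1}$ times the full anchor law. The proof of Theorem 2 therefore applies with $C_k$ multiplied by that factor, and Corollary 4 is unchanged.

### 3.3. Volumes without anchors

A simpler idea would be to extend the volume formula to non-Euclidean edge lengths in some way, and then regularize as above. The next result rules this out. Let $\mathcal T_k$ be the ray $[0,\infty)$ with a copy of $\mathbb R^{k-1}$ attached by its origin at each positive integer, under the path metric.

**Theorem 5.** *Let $k\ge2$. Let $w(x_0,\dots,x_k)\ge0$ equal the Euclidean simplex volume whenever its arguments embed isometrically in a Euclidean space. Suppose that $w\le C\prod_{i\ge1}d(x_0,x_i)$ for some constant $C$. Then, for every $\lambda\ge0$, the depth*
$$\big\{1+\mathbb E\,w(x,X_1,\dots,X_k)+\lambda\Delta^{k-1}F(x)\big\}^{-1}$$
*breaks down under $k$ replacements at every sample of size $n\ge k$ in $\mathcal T_k$.*

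## 4. Breakdown of the existing depths

### 4.1. Worst-case breakdown points

**Theorem 6.** *For every $n\ge4$, we have $m_n(D_H)=1$ and $m_n(D_{O3})=2$. As $n\to\infty$,*
$$\frac{m_n(D_L)}n\to1-\frac{\sqrt3}2,\qquad\frac{m_n(D_S)}n\to3-2\sqrt2,\qquad\frac{m_n(\bar D_L)}n\to\frac{5-\sqrt{21}}2.$$
*The three limits are the same when the depths are maximized over the observations only.*

The statement on $D_H$ is the familiar degeneracy of Tukey's depth in high dimension [7], included for comparison. The two lens depths differ because outliers can create ties, which open lenses do not count.

### 4.2. The role of curvature

The failure of $D_{O3}$ also occurs in standard object spaces. Recall that a Hadamard space is a complete geodesic space of globally nonpositive curvature [3].

**Theorem 7.** *(i) In a closed convex subset of a Hilbert space, $D_{O3}$ does not break down under $m<n/2-1$ replacements. It is maximized at every angular center of a law with finite first moment.*

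*(ii) In a Hadamard space containing a rescaled isometric copy of the hyperbolic plane, $D_{O3}$ breaks down under three replacements at every sample. This applies to the $p\times p$ positive definite matrices with the affine invariant metric, for every $p\ge2$.*

With a fourth replacement, part (ii) also holds for the in-sample deepest object. The cause is the square root in $h$. The quantity $4+\det\mathbf A$ vanishes at the center of a tripod, so $h$ is extremely sensitive to the position of $x$ there.

### 4.3. The stochastic dominance conjecture

Zamanifarizhandi and Virta [19, Section 6] conjectured that $x_0$ is the unique maximizer of $D_{O3}$ whenever $A(x_0,X_1,X_2)$ is strictly stochastically smaller than $A(x,X_1,X_2)$ for all $x\ne x_0$. They left the form of strictness open. The conjecture fails even with strict inequality at every interior threshold.

**Theorem 8.** *There are a compact metric tree, an atomless law $P$ on it and an angular center $a$ of $P$ such that*
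$$\mathbb P\{A(a,X_1,X_2)\ge s\}<\mathbb P\{A(x,X_1,X_2)\ge s\}\quad\text{for all }x\ne a,\ s\in(-1,1),$$
*but $a$ does not maximize $D_{O3}$.*

## 5. Conclusions

Measuring simplices against independent anchors extends the Oja depth exactly, and gives optimal breakdown under any positive regularization. Several matters remain open.

(a) For $\lambda>0$, the depth is invariant under similarities but not under all affine maps. The constant $C_k$ is crude, and the choice of $\lambda$ needs an efficiency analysis.

(b) We have proved convexity and maximality at the center only in Hilbert geometry.

(c) The outliers in Theorem 7(ii) are very remote, and the result does not cover the subset of correlation matrices. It therefore does not contradict the simulations in [19]. The bias of $D_{O3}$ under outliers at a prescribed distance is unknown.

## Appendix A. Proofs for Section 3

**Lemma A.1.** *The function $v$ is symmetric in its $k+1$ arguments. For all objects,*
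$$v(x_0,\dots,x_k)\le\sum_{i=0}^kv(x_0,\dots,x_{i-1},z,x_{i+1},\dots,x_k),\tag{3}$$
$$v(o,x_1,\dots,x_k)\le c_k\,F(o)^k\prod_{i=1}^kd(o,x_i),\qquad c_k:=(k+1)k^{k/2}.\tag{4}$$

*Proof.* Fix the anchors, and define $\Phi:\mathcal X\to\mathbb R^k$ by $\Phi(x)_j=\{d^2(x,Y_0)-d^2(x,Y_j)\}/2$. Then
$$[x_0,x_i;Y_0,Y_j]=\Phi(x_i)_j-\Phi(x_0)_j.$$
The absolute determinant defining $v$ is thus $k!\operatorname{vol}(\Phi(x_0),\dots,\Phi(x_k))$, which is symmetric.

In $\mathbb R^k$, the signed volume of a simplex is the sum of the signed volumes obtained by replacing each vertex in turn by $\Phi(z)$. Taking absolute values and expectations gives (3).

For (4), let $u_j\in\mathbb R^k$ have entries
$$[o,x_i;o,Y_j]=d(o,x_i)\,d(o,Y_j)\,A(o,x_i,Y_j),\qquad i=1,\dots,k.$$
The matrix defining $v$ has columns $u_j-u_0$. Its determinant is a signed sum of the $k+1$ determinants $\det(u_j)_{j\ne l}$, $l=0,\dots,k$. By Hadamard's inequality, the $l$th has absolute value at most
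$$k^{k/2}\prod_id(o,x_i)\prod_{j\ne l}d(o,Y_j).$$
Taking expectations gives (4). ∎

**Proof of Theorem 1.** By (4), $O(x)\le c_kF(x)^{2k}<\infty$. By (3), $\mathbb E\,O(X)\le(k+1)O(x)$, and the triangle inequality gives $\mathbb E\,F(X)\le2F(x)$. This proves finiteness and (ii). Part (iii) follows from $F(x)\ge d(x,o)-F(o)$.

In $\mathbb R^k$, the determinant factors as $\det(x_i-x_0)_i\,\det(Y_j-Y_0)_j$. So $v$ is a positive multiple of $\operatorname{vol}$, which gives the formula in (i).

If $P$ has finite support, $O$ is a nonnegative polyhedral convex function whose set $M$ of minimizers consists of the Oja medians. Hoffman's error bound [9] gives $c>0$ with $O(x)-\min O\ge c\,d(x,M)$. Since $F$ is 1-Lipschitz, all minimizers of $Q$ lie in $M$ once $\lambda\Delta^{2k-1}<c$. ∎

**Proof of Theorem 2.** Let $Z\sim G$, $B_1,\dots,B_k\sim H$ and $X_2,\dots,X_k\sim P$ be independent. Write $\mathbf B=(B_1,\dots,B_k)$ and
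$$T:=\mathbb E\,v(o,Z,X_2,\dots,X_k).$$

*Step 1: the volume term.* In $O(x)$, keep only the terms in which at most one vertex is drawn from $G$. Use $1-\varepsilon\ge\varepsilon$, then (3) with $z=x$, and then (3) with $z=Z$:
$$\begin{aligned}
O(x)&\ge\varepsilon^k\,\mathbb E\,v(x,\mathbf B)+k(1-\varepsilon)\varepsilon^{k-1}\,\mathbb E\,v(x,Z,B_2,\dots,B_k)\\
&\ge\varepsilon^k\big\{\mathbb E\,v(x,\mathbf B)+k\,\mathbb E\,v(x,Z,B_2,\dots,B_k)\big\}\\
&\ge\varepsilon^k\,\mathbb E\,v(Z,\mathbf B)\\
&\ge\varepsilon^k\,\mathbb E\,v(o,\mathbf B)-k\varepsilon^k\,\mathbb E\,v(o,Z,B_2,\dots,B_k)\\
&\ge\varepsilon^k\,\mathbb E\,v(o,\mathbf B)-k\varepsilon T.
\end{aligned}$$
The last line uses $\varepsilon H\le P$. On the other hand, a union bound over the vertices drawn from $G$ gives
$$O(o)\le\varepsilon^k\,\mathbb E\,v(o,\mathbf B)+k(1-\varepsilon)T.$$
Subtracting and applying (4), we get
$$O(o)-O(x)\le kT\le k\,c_k\,\delta\,F(o)^{2k-1}.$$

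*Step 2: the scale.* Let $t=\mathbb E\,d(Z,B_1)$. The triangle inequality gives $t\ge\delta/2$ and $F(o)\le\delta+\varepsilon t$. Moreover,
$$\Delta\ge(1-\varepsilon)^2\delta+2\varepsilon(1-\varepsilon)t\ge\max\{\delta/2,\ \varepsilon t\}.$$
Hence $F(o)\le3\Delta$, and Step 1 gives $O(x)-O(o)\ge-C_k\,\delta\,\Delta^{2k-1}$.

*Step 3: the distance term.* We have $d(x,Z)-d(o,Z)\ge d(x,o)-2d(o,Z)$ and $d(x,B_1)-d(o,B_1)\ge-d(x,o)$. Therefore
$$F(x)-F(o)\ge(1-2\varepsilon)\,d(x,o)-2\delta.$$
Together with Step 2, this proves (2). ∎

**Lemma A.2.** *Let $\theta$ be an angular center of a law with finite first moment on a Hilbert space. Let $N(u_1,\dots,u_k)\le C\prod_i\|u_i\|$ be a seminorm in each argument. Then $x\mapsto\mathbb E\,N(X_1-x,\dots,X_k-x)$ is minimized at $\theta$.*

*Proof.* Let $\nu$ be a continuous seminorm. Since $\theta$ lies on the segment $[X,X']$,
$$\nu(X-x)+\nu(X'-x)\ge\nu(X-X')=\nu(X-\theta)+\nu(X'-\theta).$$
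Thus $\mathbb E\,\nu(X-x)\ge\mathbb E\,\nu(X-\theta)$. Now replace $x$ by $\theta$ in one argument of $N$ at a time, conditioning on the other variables. ∎

**Proof of Theorem 3.** The map $\Phi$ is now affine, and a signed volume is affine in each vertex. So $O$ and $Q$ are convex on the ambient Hilbert space. They are locally bounded, hence continuous.

Lemma A.2 applies to $F$. It applies to $O$ with $N(u_1,\dots,u_k)=\mathbb E|\det(\langle u_i,Y_j-Y_0\rangle)|$. So every angular center is deepest.

For $\lambda>0$, $Q$ is coercive and therefore attains its minimum on $\mathcal X$. If $P$ is not concentrated on a line, then $F$ is strictly convex and the minimizer is unique. ∎

**Proof of Corollary 4.** Let $G$ and $H$ be the empirical laws of the retained and the new observations, and choose $o$ among the retained ones. Then $\delta$ is at most the diameter of the original sample, and $1-2\varepsilon\ge1/n$.

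If $\Delta=0$, the only object of positive depth is $o$. Otherwise, (2) shows that $Q(x)-Q(o)$ is bounded below by a positive constant outside a ball whose radius does not depend on the replacements. So there is no breakdown, and (1) gives the value of $m_n$. Since $o$ is an observation, the argument also covers the in-sample maximizer. ∎

**Proof of Theorem 5.** Fix a ball $\mathcal B$ containing the sample, and an integer point $z$ of the ray beyond $\mathcal B$ with $d(z,\mathcal B)\ge1$. Replace $k$ observations by the vertices of a regular simplex with center $z$ and circumradius $R$, in the copy of $\mathbb R^{k-1}$ attached at $z$. Let $R\to\infty$.

An object $x\in\mathcal B$ is at distance $R+s$ from all these vertices, where $s=d(x,z)\ge1$. With them it forms a Euclidean pyramid of height $(2Rs+s^2)^{1/2}$. Hence $\mathbb E\,w(x,X_1,\dots,X_k)\ge cR^{k-1/2}$ uniformly on $\mathcal B$, for some $c>0$.

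At $z$, tuples consisting only of new observations have volume zero, and every other tuple contributes $\mathcal O(R^{k-1})$. Also $\Delta^{k-1}|F(z)-F(x)|=\mathcal O(R^{k-1})$ uniformly on $\mathcal B$. So for large $R$, the object $z$ is deeper than every point of $\mathcal B$. ∎

## Appendix B. Proofs for Section 4

**Lemma B.1.** *Let $\alpha,\beta,\gamma$ be the off-diagonal entries of $\mathbf A$, in any order. Then*
$$3(1-|\gamma|)\le4+\det\mathbf A\le\min\{5,\ 4(3+\alpha+\beta+\gamma)\}.\tag{5}$$
*Moreover, write $d_i=d(x,x_i)>0$, $d_{12}=d(x_1,x_2)$, and call $e=d_1+d_2-d_{12}$ the excess of the pair at $x$. Then*
$$1+A(x,x_1,x_2)=\frac{e\,(d_1+d_2+d_{12})}{2d_1d_2},\qquad1-A(x,x_1,x_2)\le\frac{d_{12}^2}{2d_1d_2}.\tag{6}$$

*Proof.* We have $\det\mathbf A=1+2\alpha\beta\gamma-\alpha^2-\beta^2-\gamma^2$. This is at most 1, and
$$4+\det\mathbf A\ge3-2|\gamma|-\gamma^2\ge3(1-|\gamma|).$$
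The function $4+\det\mathbf A$ vanishes at $(-1,-1,-1)$, and its partial derivatives are bounded by 4 on $[-1,1]^3$. This proves (5). Both parts of (6) follow from the definition of $A$. ∎

Below, $\Sigma(x)$ denotes the sum of $h(x,\cdot,\cdot,\cdot)$ over all ordered triples of distinct indices of the contaminated sample. A smaller value of $\Sigma$ means a larger depth.

### B.1. Proof of Theorem 7

(i) In a Hilbert space, $h(x,x_1,x_2,x_3)=N(x_1-x,x_2-x,x_3-x)$, where
$$N^2(u_1,u_2,u_3)=\det(\langle u_i,u_j\rangle)+4\prod_i\|u_i\|^2.$$
This is a nonnegative quadratic form in each argument. So $N$ is a seminorm in each argument, and $2\prod\|u_i\|\le N\le\sqrt5\prod\|u_i\|$. Lemma A.2 gives the claim about angular centers.

Let $x_1',\dots,x_n'$ be the contaminated sample and $o$ a retained observation. Put $S=\sum_i\|x_i-o\|$, summed over the original sample. Fix indices $j\ne l$ and vectors $u,u'$, and set $\nu=N(\cdot,u,u')$.

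The difference $\nu(x_i'-x)-\nu(x_i'-o)$ is at least $\nu(x-o)-2\nu(x_i-o)$ for a retained index. It is at least $-\nu(x-o)$ for a replaced one. Therefore
$$\sum_{i\ne j,l}\{\nu(x_i'-x)-\nu(x_i'-o)\}\ge2\big\{(n-2m-2)\|x-o\|-\sqrt5\,S\big\}\|u\|\|u'\|.$$

Outside a ball depending only on the original sample, the factor in braces is at least 1, and $x$ is at distance at least 1 from every retained observation. For such $x$, replace $x$ by $o$ in $\Sigma(x)$ in one argument of $N$ at a time. No step increases the sum, and the first step decreases it by at least 2. Hence $\Sigma(x)\ge\Sigma(o)+2$, and there is no breakdown.

(ii) Rescaling $d$ does not change the ranking by depth, so assume that the plane $\mathbb H$ has curvature $-1$. It is closed and convex, so the nearest point projection $\pi$ onto it is 1-Lipschitz [3, Proposition II.2.4].

Fix a ball $\mathcal B$ and a point $z\in\mathbb H$ at distance at least 6 from $\pi(\mathcal B)$. Replace three observations by $b_1,b_2,b_3\in\mathbb H$, at distance $R$ from $z$ in directions $120^\circ$ apart. Let $R\to\infty$.

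By the hyperbolic law of cosines, $\cosh d(b_i,b_j)\ge\cosh^2R$, so $d(b_i,b_j)\ge2R-\log4$. Each excess at $z$ is thus at most $\log4$. By (5) and (6),
$$h(z,b_1,b_2,b_3)\le(24\log4)^{1/2}R^{5/2}<5.8\,R^{5/2}.$$
Every other triple contributes $\mathcal O(R^2)$ at $z$.

Now let $x\in\mathcal B$ and $r=d(\pi x,z)\ge6$. At least two of the $b_i$ make an angle of at least $60^\circ$ with $\pi x$ at $z$. For these, $\cosh d(\pi x,b_i)\ge\frac12\cosh r\cosh R$, and so
$$d(x,b_i)\ge d(\pi x,b_i)\ge R+r-\log8.$$
Their excess at $x$ is at least $2r-2\log8>6$. Uniformly on $\mathcal B$, we have $d(x,b_i)=R+\mathcal O(1)$, and their cosine at $x$ tends to $-1$. By (5) and (6),
$$h(x,b_1,b_2,b_3)\ge(6-o(1))\,R^{5/2}.$$
So $z$ is eventually deeper than every point of $\mathcal B$. These estimates are unchanged if a fourth observation is moved to $z$.

Finally, the positive definite matrices form a Hadamard space [3, Chapter II.10]. The matrices $\operatorname{diag}(M,I_{p-2})$, with $M$ of size $2\times2$ and $\det M=1$, form a rescaled hyperbolic plane in it. ∎

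### B.2. Proof of Theorem 6

**Half-space depth.** For $n$ affinely independent points of $\mathbb R^n$, every observation has depth at least $1/n$. No point has larger depth. Indeed, points outside the convex hull have depth zero, and a positive barycentric coordinate of a point in the hull defines a half-space through it containing just one observation. Moving one observation far away, while keeping affine independence, therefore causes breakdown.

**Two replacements break $D_{O3}$.** Take a sample of distinct points in the tree $\mathcal T_2$. Choose $\mathcal B$, $z$ and two new observations $b,b'$ as in the proof of Theorem 5.

At $z$, each triple $(x_i,b,b')$ has all cosines equal to $-1$ and contributes zero. Thus $\Sigma(z)=\mathcal O(R)$. At $x\in\mathcal B$, the pair $b,b'$ has excess at least 2. By (5) and (6), $h(x,x_i,b,b')\ge c\,d(x,x_i)R^{3/2}$ uniformly on $\mathcal B$. Summing over two distinct retained observations gives $\Sigma(x)\ge c'R^{3/2}$, which causes breakdown.

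**One replacement does not.** Let $b$ be the new observation and $o$ a retained one. By (5), $\Sigma(o)\le C\{1+d(o,b)\}$, with $C$ depending only on the original sample. Let $r=d(x,o)\to\infty$. The following estimates are uniform in $x$ and $b$.

By (6), the cosines at $x$ of retained pairs tend to 1. So a retained triple contributes $(2+o(1))r^3$. If $d(o,b)\le r^2$, this exceeds $\Sigma(o)+1$ for large $r$.

If $d(o,b)>r^2$, then
$$A(x,x_i,b)=\frac{d(x,b)-d(x_i,b)}{d(x,x_i)}+\mathcal O(1/r).$$
These cosines differ by $\mathcal O(1/r)$ between retained observations. Hence $\det\mathbf A\to0$ for a triple $(x_i,x_j,b)$, and it contributes $(2+o(1))\,r^2d(o,b)$. Again $\Sigma(x)\ge\Sigma(o)+1$ for large $r$.

**Lower bound for $D_L$.** Suppose $g=n-m$ observations are retained. Each triangle among them has a unique longest side, whose lens contains the third vertex. So some retained observation lies in at least $\binom g3/g$ lenses.

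A sufficiently distant object lies in no lens of two retained observations, hence in at most $\binom n2-\binom g2$ lenses. Breakdown therefore requires
$$4(n-m)^2\le3n^2+\mathcal O(n).\tag{7}$$

**Lower bounds for $\bar D_L$ and $D_S$.** Suppose that $m<n$ replacements cause breakdown. Then there are contaminated samples $(x_i^t)_{i\le n}$ and objects $z_t$ such that $d(z_t,x_1)\to\infty$ and the depth of $z_t$ is within $1/t$ of the supremum.

Pass to a subsequence along which the replaced indices are fixed and each ratio $d(x_i^t,x_1)/d(z_t,x_1)$ converges in $[0,\infty]$. Call the observations with limit zero *near* and the others *far*. If their numbers are $g$ and $f$, then $g\ge n-m$ and $f\le m$. The diameter of the near observations is negligible compared with their distance to $z_t$ and to the far observations.

For $\bar D_L$, every triple of near observations has a vertex in the closed lens of the other two. For large $t$, every triple with two near observations and one far observation has a *near* vertex with this property. So some near observation lies in at least
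$$\frac{\binom g3+\binom g2f}{g}=\frac{g^2}6+\frac{gf}2-\mathcal O(n)$$
lenses. The object $z_t$ lies in at most $gf+f^2/2$. Hence $g^2\le3fn+\mathcal O(n)$, and
$$(n-m)^2\le3mn+\mathcal O(n).\tag{8}$$

For $D_S$, put $K(x)=\sum_{i,j}A(x,x_i^t,x_j^t)$. Any three objects embed in the Euclidean plane, so their three cosines sum to at most $3/2$. This remains true when some of them coincide. For near $y,y'$ and far $b$, direct calculation gives
$$A(y,y',b)+A(y',y,b)\le\frac{d(y,y')}{\min\{d(y,b),d(y',b)\}}\to0.$$
The average of $K$ over the near observations is therefore at most $g^2/2+f^2+o(1)$. By (6), $K(z_t)\ge g^2-2gf-f^2-o(1)$. Hence $g^2\le4fn$, and
$$(n-m)^2\le4mn.\tag{9}$$

With $m=\varepsilon n$, the leading terms of (7), (8) and (9) give the three thresholds in the theorem.

**Matching examples.** Fix $\varepsilon\in(0,1)$ above the relevant threshold. Let $m=\lceil\varepsilon n\rceil$ and $g=n-m$, with $n$ large.

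In each case we specify a clean sample $\mathcal S$ and, for every integer $R\ge10$, a metric on $\mathcal S\cup\Gamma_R$, where $\Gamma_R=\{z,b_1,\dots,b_{m-1}\}$. The space $\mathcal X$ is the union of these spaces glued along $\mathcal S$: the distance between points of different $\Gamma_R$ is the length of the shortest path through $\mathcal S$. Every ball of $\mathcal X$ is finite.

We replace the last $m$ observations by $\Gamma_R$. It suffices to show that the point $z\in\Gamma_R$ is deeper than any fixed $x\in\mathcal X$ when $R$ is large.

*Lens depths.* Draw the distances within $\mathcal S$ independently and uniformly from $[1,2]$. Put
$$d(z,x_i)=d(z,b_j)=2R,\qquad d(b_j,b_l)=3R,\qquad d(x_i,b_j)=3R+U_{ij}.$$
Take $U_{ij}=0$ for $D_L$, and take the $U_{ij}$ independent and uniform on $(0,1)$ for $\bar D_L$. The triangle inequalities hold in both cases.

The object $z$ lies in $gm+m^2/2-\mathcal O(n)$ lenses. A point of $\Gamma_{R'}$ with $R'\ne R$ lies in none. For a point of $\mathcal S$, the expected number of lenses containing it is $g^2/6+\mathcal O(n)$ for $D_L$, and $g^2/6+gm/2+\mathcal O(n)$ for $\bar D_L$.

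This number depends on $\mathcal O(n)$ independent variables that each affect it by at most $n$, and on $\mathcal O(n^2)$ that each affect it by at most 1. By the bounded differences inequality and a union bound, some realization has all $n$ counts within $n^{7/4}$ of their means and all clean distances distinct. The counts do not depend on $R$. By the choice of $\varepsilon$, the object $z$ is deeper than every point outside $\Gamma_R$.

*Spatial depth.* Choose distinct distances within $\mathcal S$ from $[1,1+1/n]$. Put
$$d(x_i,z)=R,\qquad d(x_i,b_j)=R+1,\qquad d(z,b_j)=1,\qquad d(b_j,b_l)=2.$$
Then $K(z)\le g^2-2gm-m^2+\mathcal O(n)$.

Consider a fixed $x$. By (6), retained pairs not involving $x$ have cosine at least $1/2-\mathcal O(1/n)$. Pairs $(x_i,b)$ with $b\in\Gamma_R$ have nonnegative cosine, because $d(x,b)\ge d(x_i,b)$. The cosines of pairs within $\Gamma_R$ tend to 1. So for large $R$,
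$$K(x)\ge g^2/2+m^2-\mathcal O(n)>K(z),$$
where the last inequality uses $(1-\varepsilon)^2<4\varepsilon$.

In these examples $z$ is an observation, and the lower bounds used only observations as competitors. So the three limits also hold for in-sample maximization. ∎

### B.3. Proof of Theorem 8

Take an edge $[a,b]$ of length 1. Attach two *short* legs of length 1 at $a$, and three *long* legs of length $2R$ at $b$, where $R\ge74$. Let $P$ spread mass $3/8$ uniformly on each short leg, and mass $1/12$ uniformly on the outer half of each long leg.

The three branches at $a$ have masses $3/8$, $3/8$ and $1/4$. They can be coupled so that $X$ and $X'$ always lie on different branches, so $a$ is an angular center.

**Stochastic dominance.** Let $U_x=\{1-A(x,X_1,X_2)\}/2$ and $\Psi_x(u)=\mathbb P(U_x\le u)$. We must show that $\Psi_x(u)>\Psi_a(u)$ for $x\ne a$ and $0<u<1$. In a tree,
$$U_x=\Big(1-\frac{\ell}{d(x,X_1)}\Big)\Big(1-\frac{\ell}{d(x,X_2)}\Big),$$
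where $\ell$ is the length shared by the paths from $x$ to $X_1$ and to $X_2$.

Let $\sigma$ be the probability that $X_1$ and $X_2$ lie on the same leg. They lie on different short legs with probability $9/32$, and on different long legs with probability $1/24$. For independent $r_i$ uniform on $[0,1]$ and $s_i$ uniform on $[R,2R]$, put
$$M_t=\prod_{i=1}^2\frac{r_i}{r_i+t},\qquad L_t=\prod_{i=1}^2\frac{s_i}{s_i+1-t}.$$
Then
$$\Psi_a(u)=\sigma+\tfrac1{24}\mathbb P(L_0\le u),\qquad L_0>u_0:=1-2/R.$$
Also $\mathbb P(M_t\le u)>0$ for all $t,u>0$. Write $t=d(a,x)$.

*Case 1: $x\in(a,b]$.* Here
$$\Psi_x(u)=\sigma+\tfrac1{24}\mathbb P(L_t\le u)+\tfrac9{32}\mathbb P(M_t\le u),$$
which exceeds $\Psi_a(u)=\sigma$ for $u<u_0$. For $u\ge u_0$,
$$\mathbb P(M_t\le u)\ge\mathbb P\{r_1\le t(R/2-1)\}\ge\min(1,36t).$$
Moreover, $0\le L_t-L_0\le2t/R$. Since $\partial L_0/\partial s_1\ge1/(18R^2)$, the density of $L_0$ is at most $18R$. Thus $\mathbb P(L_0\le u<L_t)\le\min(1,36t)$. The claim follows because $9/32>1/24$.

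*Case 2: $x$ is on a short leg.* Let $q>0$ be the mass between $a$ and $x$. Pairs on a common leg have $U_x=0$ unless they lie on opposite sides of $x$, which has probability $2q(3/8-q)$. Pairs with one point between $a$ and $x$ and the other on the second short leg also have $U_x=0$, and they have probability $2q\cdot3/8$.

Hence $\mathbb P(U_x=0)\ge\sigma+2q^2$. Pairs on different long legs satisfy $0<U_x\le U_a$, so $\Psi_x(u)\ge\Psi_a(u)+2q^2$.

*Case 3: $x\ne b$ is on a long leg.* Let $q\ge0$ be the mass between $b$ and $x$. Pairs on this leg separated by $x$ have probability at most $2q/12$. Pairs with one point between $b$ and $x$ and the other on a short leg have $U_x=0$ and probability $2q\cdot3/4$. Hence
$$\Psi_x(u)\ge\sigma+\tfrac9{32}\mathbb P(M_t\le u).$$
This exceeds $\sigma$ for every $u>0$. For $u\ge u_0$ it equals $\sigma+9/32>\Psi_a(u)$, since $M_t\le1/4$.

**Comparison of the depths.** Let $R\to\infty$, and split the triples into three types.

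- Triples on three different long legs have a fixed positive probability. They have $h=0$ at $b$. At $a$, their pairwise excesses equal 2, so $h\ge cR^{5/2}$ by Lemma B.1.
- Other triples on the long legs have one cosine equal to 1, so $\det\mathbf A=-(\alpha-\beta)^2$ in terms of the other two. This is zero at $b$ and $\mathcal O(R^{-2})$ at $a$. All three distances are larger at $a$, so $h(a,\cdot)\ge h(b,\cdot)-\mathcal O(R)$.
- Triples with a point on a short leg contribute $\mathcal O(R^2)$ at both $a$ and $b$.

Consequently,
$$\mathbb E\,h(a,X_1,X_2,X_3)-\mathbb E\,h(b,X_1,X_2,X_3)\ge c'R^{5/2}-\mathcal O(R^2).$$
For large $R$, this gives $D_{O3}(b)>D_{O3}(a)$. ∎
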